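\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic Enumeration of Permutations Sortable by Many Stacks in Parallel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every sufficiently large $k$, we prove that the number of permutations of length $n$ sortable by $k$ stacks in parallel is $\mu_k^n\,n^{-(k^2-1)/2+o(1)}$. We characterize the growth rate $\mu_k$ by a renewal equation and deduce that $\mu_k=k^2+2+2H_k/k+O(k^{-2}\log^2k)$, where $H_k$ is the harmonic number. The standard bounds were $k^2\le\mu_k\le(k+1)^2$. We also disprove Conjecture (P2) of Albert and Bousquet-M\'elou on corners of quarter-plane loops, and with it a conjecture of Kuszmaul.
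\end{abstract}

\section{Introduction}

A system of $k$ stacks in parallel reads the items $1,\ldots,n$ in order. Each item is pushed onto one of the stacks and is later popped to the output. Let $s_n=s_n^{(k)}$ be the number of permutations that can be produced in this way. Taking inverses, $s_n$ is also the number of permutations that the system can sort. An operation sequence is a loop in the orthant $\mathbb{N}_0^k$, and such loops are easy to count. The difficulty is that exponentially many loops may produce the same permutation.

For $k=1$, Knuth \cite{knuth} showed that $s_n$ is a Catalan number. Parallel stacks were then studied by Even and Itai \cite{even}, Tarjan \cite{tarjan} and Pratt \cite{pratt}. The case $k=2$ was enumerated four decades later by Albert and Bousquet-M\'elou \cite{albert}, in terms of quarter-plane loops weighted by their corners. Their asymptotic analysis depends on conjectures about these loops, which motivated Kuszmaul's work on corners in path shuffles \cite{kuszmaul}. Series analysis suggests that $s^{(2)}_n$ grows like $8.2814^n n^{-2.473}$ \cite{epg}; see \cite{aal,ep} for rigorous bounds on the growth rate.

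For $k\ge3$ we know of no general estimate of $\mu_k=\lim s_n^{1/n}$ that is substantially better than
\[
k^2\le\mu_k\le(k+1)^2.
\]
The lower bound comes from pushing all items before popping any. This produces the unions of $k$ decreasing sequences, of which there are asymptotically $c_kk^{2n}n^{-(k^2-1)/2}$ by Regev's theorem \cite{regev}. The same numbers count the permutations sortable by $k$ queues in parallel \cite{tarjan}. The upper bound holds because every output avoids the pattern $(k+2)12\cdots(k+1)$, which is Wilf-equivalent to a monotone pattern \cite{bwx}.

The values $\mu_1=4$ and $\mu_2\approx8.28$ suggest that the upper bound is nearer the truth. We show that the opposite holds for large $k$, and we find the critical exponent for all but finitely many $k$.

\begin{thm}\label{thmmain}
There is a $k_0$ such that for every $k\ge k_0$,
\[
s_n^{(k)}=\mu_k^n\,n^{-(k^2-1)/2+o(1)}\qquad(n\to\infty).
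\]
Moreover, with $H_k=1+\frac12+\cdots+\frac1k$,
\[
\mu_k=k^2+2+\frac{2H_k}{k}+O\!\left(\frac{\log^2k}{k^2}\right)\qquad(k\to\infty).
\]
\end{thm}

It follows that, for $k\ge k_0$, almost every sortable permutation requires the stacks to hold $n^{1-o(1)}$ items at once. For a single stack the typical requirement has order $\sqrt n$.

The proof shows that the count is governed by one long pushing phase followed by one long popping phase, each decorated by short excursions. The excursions determine $\mu_k$. The exponent comes from the symmetry between the stacks. The difference between the two phases is a walk in $\mathbb{Z}^k$. Whenever two of its coordinates come close, two stacks can trade roles without changing the permutation. After dividing by this ambiguity, the walk is effectively confined to a Weyl chamber.

Several ingredients are borrowed. The encoding by eager arc diagrams comes from \cite{even,pratt,albert}, and trading stacks is a Kempe exchange. Our decomposition into blocks of total weight one is modeled on Kesten's treatment of self-avoiding bridges \cite{kesten}. Hoffman, Rizzolo and Slivken \cite{hrs} described unions of monotone sequences by a pair of words and a walk near a Weyl chamber; this is our picture without the excursions. We do not apply the theory of walks in cones \cite{dw}, because our walls are not absorbing and we do not have the moments it requires.

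In Section \ref{secfrag} we introduce fragments of operation sequences and estimate those of bounded height. In Section \ref{seccolor} we count recolorings. In Section \ref{secrare} we show that long excursions are rare, and in Section \ref{secenum} we prove Theorem \ref{thmmain}. Section \ref{secconj} contains open questions and the counterexample to Conjecture (P2).

\section{Enumerating Fragments}\label{secfrag}

Throughout, $k$ is sufficiently large, and we refer to the stacks as \emph{colors}. We write $|x|$ for the $\ell^1$ norm of a vector, and we set
\[
p_h=\binom h2,\qquad p=p_k,\qquad z=1+\frac1{10k},\qquad \eps=10^{-5},\qquad K=10^6.
\]
Up to and including Theorem \ref{thmrenewal}, implied constants do not depend on $k$.

\begin{defn}
A \emph{fragment} is a row of points, each an opener or a closer. Some openers are joined to later closers by \emph{arcs} with disjoint endpoints. The other points are \emph{legs}, and each leg has a color. We require the following.
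\begin{itemize}
\item[(E)] An opener directly followed by a closer is joined to it.
\item[(C)] The arcs can be colored so that, when the points of any one color are read as parentheses, the matched pairs are exactly the arcs of that color.
\end{itemize}
An assignment as in (C) is a \emph{coloring}; it is not part of the fragment. The \emph{length} of a fragment is its number of points, and its \emph{height} is the largest number of arcs over a gap between consecutive points. Its \emph{content} is the vector counting opening legs minus closing legs in each color. A \emph{diagram} is a fragment without legs.
\end{defn}

By (C), no leg lies under an arc of its own color, and no opening leg precedes a closing leg of the same color. The next lemma is proved as in \cite[Section 2]{albert}.

\begin{lem}
There are exactly $s_n$ diagrams of length $2n$.
\end{lem}
\begin{proof}
Given an operation sequence, join the push of each item to its pop. A push directly followed by a pop from another stack can be commuted with it. Hence every producible permutation comes from a sequence satisfying (E). Such a sequence pops exactly when the next item to be output is in the stacks, so its diagram is determined by the permutation. Conversely, a diagram determines the output.
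\end{proof}

\begin{defn}
Cutting a fragment at all gaps that lie under no arc gives its \emph{blocks}. A block that is not a single leg is a \emph{cluster}. The cluster of length two is the \emph{pin}. A fragment is \emph{rising} if it has no closing legs, and \emph{falling} if it has no opening legs.
\end{defn}

The rising fragments are exactly the finite sequences of rising blocks, and the falling fragments are their mirror images.

\begin{ex}\label{extwo}
By (E), the pin is the only cluster with one arc. A rising cluster with two arcs consists of an arc covering some opening legs followed by a pin. It satisfies (C) exactly when these legs omit a color.
\end{ex}

\begin{defn}
To \emph{dissect} a fragment at a set of gaps, choose a coloring, replace each arc over one of these gaps by two legs of its color, and forget the colors of the other arcs. The resulting sequence of fragments is a \emph{dissection}.
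\end{defn}

A dissection determines the original fragment, by matching parentheses in each color. For a parameter $0<y\le1/k$, the \emph{weight} of a fragment or a dissection is $y^{\text{length}}$. The weight of a set is the sum of the weights of its members.

Call a word of colors \emph{rich} if it uses at least $q=\lceil\sqrt k\rceil$ colors.

\begin{lem}\label{lemwords}
Give each letter weight $z/k$. The words omitting a specified color have weight at most $2k$, and those omitting at least one color have weight $O(k^{1.1})$. The words omitting $q$ specified colors have weight $O(\sqrt k)$, as do the words that are not rich.
\end{lem}
\begin{proof}
The first and third bounds are geometric series. The second follows by summing $e^{b/(10k)}\min(1,ke^{-b/k})$ over the length $b$. If a word of length $b\ge2q$ is not rich, then at least half of its letters repeat one of fewer than $q$ earlier colors. For a uniform word this has probability at most $2^b(q/k)^{b/2}$, which gives the last bound.
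\end{proof}

Let $B$ be an absolute constant, to be chosen in Theorem \ref{thmrenewal}, and let $k$ be large in terms of $B$. A cluster is \emph{low} if its height is at most $B$, and \emph{tall} otherwise.

\begin{lem}\label{lemlow}
The low clusters with $j$ arcs have weight at most $\frac32k^{-2-(j-1)/3}$, even with an extra factor $z$ for every point.
\end{lem}
\begin{proof}
This is clear for $j=1$. For $j\ge2$, there are at most $(4B)^j$ arrangements of the arcs. By (E), the legs form $j-1$ possibly empty \emph{opening words}, one directly before each arc opener except the first, and $j-1$ \emph{closing words}, one directly after each arc closer except the last. Each word lies under an arc, so it omits a color.

Consider the first rich opening word. The earlier opening words are not rich, and the later closing words omit its colors. Each of these words therefore contributes $O(\sqrt k)$. If $u$ arcs open and $v$ arcs close before the rich word, then $v\le u-1$, so the remaining words number $v+(j-u)\le j-1$. If no opening word is rich, there are again only $j-1$ remaining words. The weight is thus at most
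\[
j(4B)^j(z/k)^{2j}\,O(k^{1.6})^{j-1}=k^{-2}\,O(B^2k^{-0.4})^{j-1}.\qedhere
\]
\end{proof}

Every fragment factors as $FMU$, where $F$ is its longest initial sequence of falling blocks and $U$ is the longest final sequence of rising blocks in what remains. We call $M$ the \emph{mixed part}.

\begin{lem}\label{lemmixed}
Consider the fragments whose clusters all belong to a given set of weight at most $2k^{-2}$, and include an extra factor $z$ for every block. Those with no opening leg of color $i$ and no closing leg of color $j$ have weight $O(k^2)$. The possible mixed parts have weight $O(k^4)$.
\end{lem}
\begin{proof}
A fragment with $g$ clusters has $g+1$ stretches of single legs. By (E), each stretch is a closing word followed by an opening word. Each word omits a specified color, so it contributes at most $2k$. Split at the first rich opening word as before. Then all stretches but at most one contribute $O(k^{3/2})$. The total is at most $\sum_g(g+2)\,4k^2\,O(k^{-1/2})^g=O(k^2)$.

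In a nonempty mixed part, the first block has an opening leg, say of color $j$, and the last block has a closing leg, say of color $i$. The first bound applies to the blocks between them.
\end{proof}

We will control tall clusters by induction, using the following hypothesis.
\begin{itemize}
\item[$(\mathrm{A}_m)$] We have $1-2k^{-2}\le ky\le1$, the rising blocks of length less than $m$ have weight at most $1$, and for each $j<m$ the tall clusters of length $j$ have weight at most $k^{-10}j^{-K}$.
\end{itemize}
Under $(\mathrm{A}_m)$, Lemma \ref{lemlow} gives the following bounds, where the sums run over lengths less than $m$:
\begin{equation}\label{eqmoments}
\sum_{\text{clusters}}y^{\text{length}}\le2k^{-2},\qquad
\sum_{\text{rising blocks}}y^{\text{length}}\,\text{length}^{9/4}\le\frac32.
\end{equation}
For the second bound we used $t^{9/4}=O(k^{9/4}z^t)$ and $\frac94-2-\frac13<0$. Lemma \ref{lemmixed} now shows that
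\begin{equation}\label{eqall}
\text{the fragments of length less than $m$ have weight }O(k^4m^2).
\end{equation}

\section{Counting Recolorings}\label{seccolor}

Counting dissections overcounts fragments. In this section we estimate by how much.

A \emph{region} of a colored fragment is an interval of points; in a diagram we also allow the complement of an interval. A region is \emph{closed} for a pair of colors $\{i,j\}$ if each of its points of color $i$ or $j$ is joined to another of its points. Exchanging $i$ and $j$ in such a region gives another coloring of the same fragment.

\begin{lem}\label{lemswap}
Fix a coloring and a set of gaps. Suppose we have $\chi$ distinct regions, any two nested or disjoint, each closed for some pair of colors. Suppose each region contains a leg of the dissection that has a color of its pair and lies in no smaller region of the list. Then exchanges in these regions produce $2^\chi$ different dissections.
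\end{lem}
\begin{proof}
Choose a subset of the regions and perform the exchanges from smaller regions to larger ones. An exchange leaves every larger or disjoint region closed. Given two different subsets, take a maximal region belonging to only one of them. Its designated leg receives different colors in the two outcomes.
\end{proof}

We use the lemma as follows. Fix the gaps at which to cut each fragment of some family. Let $\mathcal D$ be a set of dissections at these gaps, containing at least one for each fragment and preserved by the exchanges we use. If $d\in\mathcal D$ has $\chi(d)$ regions as above, then
\begin{equation}\label{eqprinciple}
\text{weight of the family}\le\sum_{d\in\mathcal D}2^{-\chi(d)}\,\text{weight}(d).
\end{equation}

Closed regions will come from coincidences between two random walks.

\begin{defn}
Let $x\in\mathbb{Z}^h$, and let $X_1,\ldots,X_N$ and $X'_1,\ldots,X'_N$ lie in $\mathbb{N}_0^h$. A \emph{meeting} is a triple $(u,v,\{i,j\})$, with $1\le u\le N$, $0\le v\le N$ and $i\ne j$, such that coordinates $i$ and $j$ of
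\[
x+X_1+\cdots+X_u-X'_1-\cdots-X'_v
\]
both vanish, while those of $X_u$ do not both vanish. Let $\chi$ be the largest length of a sequence of meetings in which $u$ increases strictly and $v$ increases weakly.
\end{defn}

If the index range is split into consecutive stages, each started from the current value of the sum, then $\chi$ is at least the total of its values on the stages.

\begin{lem}\label{lemgap}
Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi\in\mathbb{N}_0$, with $\PP(\xi=1)\ge1/C$ and $\E\xi^2\le C$. Let $g_t=|g_{t-1}-\xi_t|$, and let $\tau$ be the first $t$ with $g_t=0$. Then $\E\tau=O_C(g_0+1)$ and $\E\tau^2=O_C((g_0+1)^2)$.
\end{lem}
\begin{proof}
The drift at $g$ is $-\E\xi+2\E(\xi-g)^+$, which is at most $-1/(2C)$ once $g$ exceeds a constant. From below that constant, a string of ones leads to zero with probability bounded below. This gives the first bound. Since $g_t^2+\sum_{u<t}(2g_u\E\xi-\E\xi^2)$ is a martingale, we get $\E\sum_{t<\tau}g_t=O_C((g_0+1)^2)$. Now use $\tau^2\le2\sum_{t<\tau}(\tau-t)$ and apply the first bound at each time $t$.
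\end{proof}

For $0<\theta\le1$, call a random vector $X\in\mathbb{N}_0^h$ \emph{$\theta$-admissible} if its law is invariant under permutations of the coordinates, $\PP(X=(1,0,\ldots,0))\ge\theta/(2h)$, and $\E|X|^{9/4}\le2\theta$.

\begin{prop}\label{propkill}
For $h\ge2$ and $0<\delta<\frac12$ there is a $C=C(h,\delta)$ with the following property. Let the $X_t$ and $X'_t$ be independent copies of a $\theta$-admissible vector, let $\ell\ge1$, and let $|x|\le\sqrt\ell$. Then
\[
\E\left[2^{-\chi};\ |X_t|,|X_t'|\le\sqrt{\ell+\theta t}\text{ for all }t\le N\right]\le C\left(\frac{\ell}{\theta N}\right)^{p_h/2-\delta}.
\]
\end{prop}
\begin{proof}
Write $\lambda=\theta N$ and $D_t=x+\sum_{u\le t}(X_u-X'_u)$. In Steps 1 and 2, constants depend only on $h$, and limits as $\lambda\to\infty$ are uniform in $\theta$ and in the law.

\textbf{Step 1: Near a wall there are many meetings.} Suppose that $|x_i-x_j|=o(\sqrt\lambda)$ and $g:=|x_i+x_j|=O(\sqrt\lambda)$. We show that $\chi\to\infty$ in probability.

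Call the sum of coordinates $i$ and $j$ the \emph{level}. Reveal the steps of the walks $x+\sum X_u$ and $\sum X'_v$ one at a time, skipping steps of level zero. Always advance the walk of lower level, and advance the first walk at a tie. Each revealed step uses $O(1/\theta)$ indices on average. The level gap is a chain as in Lemma \ref{lemgap}, with $C=2h$.

Let $Y_0,Y_1,\ldots$ be the differences in coordinate $i$ at successive ties. This is a symmetric random walk whose steps equal $1$ with probability bounded below. By Lemma \ref{lemgap} and Wald's identity, its steps have bounded variance and $\E|Y_0|=O(|x_i-x_j|+\sqrt g+1)=o(\sqrt\lambda)$. The characteristic function $\psi$ of a step therefore satisfies $1-\psi(\phi)\asymp\phi^2$ on $[-\pi,\pi]$. By Fourier inversion, the function
\[
G(w)=\sum_t(1-1/T)^t\,\PP(Y_t-Y_0=w)
\]
satisfies $G(0)\ge c\sqrt T$ and $G(0)-G(w)=O(|w|)$. Since $G(w)/G(0)$ is the generating function of a hitting time, the walk started at $w$ avoids zero for $T$ steps with probability $O(|w|/\sqrt T)$. With probability tending to one, $Y$ thus makes any fixed number of visits to zero within $o(\lambda)$ ties, using $o(N)$ indices. Every visit after time zero gives a new meeting.

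\textbf{Step 2: One stage.} Let $\mathcal E$ be the event that all steps have norm at most $2\sqrt\lambda$. We claim that, uniformly in $x$,
\begin{equation}\label{eqstage}
\E\left[2^{-\chi}(\sqrt\lambda+|D_N|)^{p_h};\ \mathcal E\right]\le C_1|x|^{p_h}+o(\lambda^{p_h/2}).
\end{equation}
By Bernstein's inequality, every moment of $|D_N-x|\mathbf 1_{\mathcal E}/\sqrt\lambda$ is bounded. This settles the case $|x|\ge\sqrt\lambda$. Otherwise pass to a subsequence along which $x/\sqrt\lambda$ tends to some $w$ and the covariance matrix divided by $\theta$ converges. By the bound on the $9/4$-th moment, the largest step is $o(\sqrt\lambda)$ in probability, and $D_{\lfloor tN\rfloor}/\sqrt\lambda$ converges to a Brownian motion $W_t$ started at $w$. By symmetry, the projection of $W$ to the sum-zero hyperplane is isotropic, with variance bounded above and below, and is independent of the sum of the coordinates.

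If two coordinates of $D$ tie or change order before time $N/2$, apply Step 1 at the first such time. This event contributes $o(\lambda^{p_h/2})$. After division by $\lambda^{p_h/2}$, the upper limit of the left side of \eqref{eqstage} is therefore at most
\[
\E\left[(1+|W_1|)^{p_h};\ \text{no two coordinates of $W$ collide before time }\tfrac12\right].
\]
By the Karlin--McGregor formula \cite{km}, on each chamber this agrees with a smooth antisymmetric function of $w$, with uniformly bounded derivatives of each order for $|w|\le1$. A nonzero antisymmetric polynomial has degree at least $p_h$, so the function is $O(|w|^{p_h})$. This proves \eqref{eqstage}.

\textbf{Step 3: Iteration.} Assume $C_1\ge1$, and choose $\Lambda\ge2$ with $C_1\le\Lambda^\delta$. We may assume that $\ell$ is large in terms of $\Lambda$. Let stage $j$ have $\lceil\Lambda^j\ell/\theta\rceil$ steps, so that its parameter $\lambda_j$ is within $1$ of $\Lambda^j\ell$, and put $\lambda_0=\ell$. The event in the proposition implies $\mathcal E$ at every stage. For stage $j$ started at $x'$, the right side of \eqref{eqstage} is at most $C_1(\sqrt{\lambda_{j-1}}+|x'|)^{p_h}$. After $J$ stages, the Markov property bounds the required expectation by $2^{p_h}C_1^J\Lambda^{-Jp_h/2}$. Take $J$ as large as $N$ allows.
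\end{proof}

\section{Rarity of Long Clusters}\label{secrare}

We now show that a long cluster contains a long rising part followed by a long falling part. Proposition \ref{propkill} then makes its weight small.

Assume $(\mathrm A_m)$ and put $\sigma=m^\eps$. Fix $0<\delta\le\eps/10$ and a positive integer $J_0$. We assume that $m\ge k^A$, where $A$ is large in terms of $\delta$ and $J_0$. It does not depend on $B$.

Normalize the weights of the rising blocks of length at most $\sigma$ to obtain a probability law $\nu_\sigma$. Normalizing does not decrease them. By \eqref{eqmoments}, the mean number $a$ of legs of each color lies in $[1/(2k),2/k]$. The content $X$ of a block in any $h$ fixed colors is $(h/k)$-admissible. Indeed, if the block has $r$ legs then $|X|^{9/4}\le r^{5/4}|X|$, and by symmetry $|X|$ has conditional mean $hr/k$.

Given a colored fragment of length $m$, take its shortest prefix having a block of length more than $\sigma$. That block $C_1$ ends the prefix. Cut just before and just after $C_1$, and repeat on what follows. We obtain a dissection $Z_0C_1Z_1\cdots C_JZ_J$, in which all blocks of each $Z_j$ have length at most $\sigma$. Finally, factor each $Z_j$ as $F_jM_jU_j$. We call the result the \emph{skeleton}, and we call the $F_j$ and $U_j$ its \emph{runs}. The positions of the cuts do not depend on the coloring. The \emph{shape} of a skeleton records the $C_j$, the $M_j$, and the number of blocks in each run. Its weight is the product of the weights of the $C_j$ and $M_j$.

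\begin{defn}
A skeleton is \emph{regular} if $J\le J_0$, all $C_j$ and $M_j$ have length at most $3\sigma^2$, and the following holds for any $t$ consecutive blocks of a run. Their number of legs of each color is within $m^\delta(\sqrt t+\sigma)$ of $at$, and their total length is at most $2t+m^\delta(\sqrt t+\sigma)$.
\end{defn}

\begin{lem}\label{lemskeleton}
The shapes have total weight at most $2m^3$. The irregular skeletons have total weight at most $m^{-J_0}$.
\end{lem}
\begin{proof}
The last point of $C_j$ closes an arc. If this point is removed, $C_j$ splits into blocks of length at most $\sigma$. All but the first lie under that arc, so they have no legs of its color. If $C_j$ is longer than $3\sigma^2$, there are at least $\sigma$ such blocks. By Lemma \ref{lemmixed}, these $C_j$ have weight $O(k^3z^{-\sigma})$. The shorter $C_j$ have weight $O(\sigma^{1-K}+z^{-\sigma})$, by $(\mathrm A_m)$ and Lemma \ref{lemlow}. So each $C_j$ contributes at most $m^{-9}$. Each $Z_j$ contributes $O(k^4m^2)\le m^3$, so the shapes with a given $J$ have weight at most $m^{3-6J}$.

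The $M_j$ longer than $3\sigma^2$ have weight $O(k^4z^{-\sigma})$. Given the shape, the weight of any set of choices for the runs is at most its probability when the blocks are drawn independently from $\nu_\sigma$, mirrored in falling runs. By Bernstein's inequality, each of the $O(km^2)$ conditions on the runs fails with probability at most $2\exp(-cm^\delta)$. Summing these bounds proves the lemma.
\end{proof}

\begin{lem}\label{lemmountain}
Suppose a colored cluster or diagram of length $m$ has a regular skeleton.
\begin{itemize}
\item[(a)] Its height is at least $m^{1-\delta}$, and some rising run precedes some falling run, each having at least $m^{1-2\delta}$ blocks.
\item[(b)] On any interval, the numbers of openers minus closers in any two colors differ by at most $m^{1/2+2\delta}$.
\item[(c)] If it is a rising cluster, it has at most $m^{1/2+3\delta}$ legs.
\end{itemize}
\end{lem}
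\begin{proof}
Some run has at least $m/(10J_0+10)$ blocks. By symmetry, suppose it is a rising run $U$. In a cluster, the gap after the first block of $U$ lies under an arc, and this arc closes after $U$. All later legs of $U$ having the color of this arc must therefore be closed after $U$. In a diagram all legs of $U$ are closed after $U$. Either way, at least $m^{1-\delta}$ arcs of one color pass over the end of $U$. The $C_j$ and $M_j$ close only $O(J_0\sigma^2)$ of them, and later falling runs close the rest. This proves (a).

An interval consists of at most $2J_0+2$ sequences of consecutive blocks of runs, together with $O(J_0\sigma^2)$ other points. This proves (b).

For (c), take a rising run $U$ with at least two blocks, and an arc over the gap after its first block. From this gap through the end of the arc, the color of the arc has more closers than openers. By (b), at most $m^{1/2+2\delta}$ of the legs of $U$ of each color after the gap can remain unmatched. Summing over colors and runs accounts for all but $O(J_0\sigma^2)$ legs of the cluster.
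\end{proof}

\begin{prop}\label{proptail}
For each $h\ge2$ there is an $A(h)$ with the following property. If $k\ge h$, $m\ge k^{A(h)}$, and $(\mathrm A_m)$ holds, then the clusters of length $m$ have weight at most
\[
m^{4-(1-10\eps)p_h/2}.
\]
\end{prop}
\begin{proof}
Take $J_0=p_h$, $\gamma=\eps/(2J_0+2)$ and $\delta=\eps\gamma/10$, and put $\ell_j=m^{j\gamma}$. Fix the shape of a regular skeleton of a cluster. Call $j$ \emph{usable} if $m^{4\eps}\le\ell_{j-1}<\ell_j\le m^{1-\eps}$ and no run has its number of blocks in $[\ell_{j-1},\ell_j)$. There are at least $(1-7\eps)/\gamma$ usable indices.

For each usable $j$, choose a rising run $U$ and a later falling run $F$, both with at least $\ell_j$ blocks, such that every run between them has fewer than $\ell_{j-1}$ blocks. For the largest usable $j$ this is possible by Lemma \ref{lemmountain}(a). For each smaller one, choose among the runs from the previous $U$ to the previous $F$ inclusive.

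Form an interval $I_j$ from the last $e$ blocks of $U$, everything between $U$ and $F$, and the first $e'$ blocks of $F$. Choose $e$ and $e'$ in $[m^\delta\ell_{j-1},2m^\delta\ell_{j-1}]$, depending only on the shape, so that $I_j$ has equally many blocks from rising and from falling runs. By regularity, its content $x$ in the colors $1,\ldots,h$ satisfies $|x|\le\sqrt\ell$, where $\ell=m^{4\delta}\ell_{j-1}$.

Moving outward from $I_j$, let $X_t$ and $X'_t$ count the legs of these colors in the next $N=\lfloor\ell_j/2\rfloor$ blocks of $U$ and of $F$. A meeting gives an interval containing $I_j$ whose content vanishes in two colors. The last $e$ blocks of $U$ have more legs of each color than there are points between $U$ and $F$. Hence no prefix of the interval has an excess of closers in those two colors, and the interval is closed for them. The intervals belonging to smaller usable indices lie inside $I_j$. Lemma \ref{lemswap} therefore applies to all indices together.

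Now use \eqref{eqprinciple}, and apply Proposition \ref{propkill} for each usable $j$, starting with the largest and conditioning on $I_j$. All steps have norm at most $\sigma\le\sqrt\ell$. Each index gives a factor
\[
C\bigl(k\ell/(hN)\bigr)^{p_h/2-\eps}\le m^{-(1-\eps)\gamma(p_h/2-\eps)}.
\]
The product of these factors is at most $m^{-(1-10\eps)p_h/2}$. Lemma \ref{lemskeleton} completes the proof.
\end{proof}

We can now close the induction and identify the critical weight.

\begin{thm}\label{thmrenewal}
For all large $k$ there is a $y$ at which the rising blocks have total weight exactly $1$. At this $y$, the hypothesis $(\mathrm A_m)$ holds for every $m$, and
\[
y^{-2}=k^2+2+2H_k/k+O(k^{-2}\log^2k).
\]
\end{thm}
\begin{proof}
Fix an absolute constant $h$ with $(1-10\eps)p_h/2\ge K+5$. Let $A\ge\max(10,A(h))$ be an integer, and set $B=3A(K+4)+60$.

Let $y_m$ be the value at which the rising blocks of length at most $m$ have weight $1$. Then $1/k=y_1\ge y_2\ge\cdots$. We show by induction that the tall clusters of length $m$ have weight at most $k^{-10}m^{-K}$ at $y=y_{m-1}$. By induction and Lemma \ref{lemlow}, the shorter clusters have weight at most $2k^{-2}$ there. Hence $ky\ge1-2k^{-2}$, and $(\mathrm A_m)$ holds. If $m\ge k^A$, Proposition \ref{proptail} gives the claim.

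Suppose $m<k^A$. Cutting off the first point of a cluster and passing to a highest remaining block lowers the height by at most one. So a tall cluster has a dissection $ZCZ'$ in which $C$ is a cluster of height exactly $B$, and thus has at least $B$ arcs. By Lemma \ref{lemlow} and \eqref{eqall}, the weight is $O(k^8m^4k^{-B/3})\le k^{-10}m^{-K}$. This completes the induction. The first two assertions follow for $y=\lim y_m$ by dominated convergence.

Let $\pi_b$ be the probability that $b$ uniform letters omit a color. By the coupon collector's problem, $\sum_b\pi_b=kH_k$ and $\sum_bb\pi_b=O(k^2\log^2k)$. By Example \ref{extwo}, the rising clusters with two arcs have weight
\[
y^4\sum_b(ky)^b\pi_b=k^{-3}H_k+O(k^{-4}\log^2k).
\]
A rising cluster has no closing words, so the low ones with $j$ arcs have weight at most $(4B)^jk^{-2j}(kH_k)^{j-1}$. The tall ones have weight $O(k^{-10})$. Adding the single legs and the pin,
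\[
1=ky+y^2+k^{-3}H_k+O(k^{-4}\log^2k).
\]
Since $y^2=k^{-2}+O(k^{-4})$, the expansion follows.
\end{proof}

From now on $k$ is fixed, constants may depend on it, and $y$ is the value in Theorem \ref{thmrenewal}. The weights of the rising blocks form a probability law $\nu$. Put $\eta=10^{-3}$ and fix any $0<\delta\le\eps/10$.

Call a rising cluster or a diagram of length $m$ \emph{typical} if it has height at least $m^{1-\delta}$, has at most $m^{1/2+\delta}$ legs, and in every coloring satisfies Lemma \ref{lemmountain}(b) with the bound $m^{1/2+\delta}$. We use the same word for mirror images. A quantity is \emph{negligible} in $m$ if it is $O(m^{-b})$ for every $b$.

\begin{cor}\label{cortail}
The atypical rising clusters and diagrams of length at least $m$ have negligible weight. The clusters of length at least $m$ have weight $O(m^{-(1-\eta)p/2})$. The rising blocks with at least $r$ legs have weight $O(r^{-(1-2\eta)p})$.
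\end{cor}
\begin{proof}
The first statement follows from Lemmas \ref{lemskeleton} and \ref{lemmountain}, with $\delta/3$ in place of $\delta$ and $J_0$ arbitrary. The second is Proposition \ref{proptail} with $h=k$. The third follows because a typical cluster with $r$ legs has length at least $r^{2-4\delta}$.
\end{proof}

\section{Enumerating Sortable Permutations}\label{secenum}

Observe that $(k^2-1)/2=p/2+p/2+(k-1)/2$. The first two terms will come from recolorings at the bottom and at the top of a diagram. The third is the cost of making the pushes and pops agree in every color.

We first record a crude form of Proposition \ref{propkill}. Fix $h=\lceil k/2\rceil$ colors, a number $\rho\ge1$, and $x\in\mathbb{Z}^h$ with $|x|\le2k\rho$. For two independent sequences of $\lfloor\rho^4\rfloor$ blocks of law $\nu$,
\begin{equation}\label{eqcrude}
\begin{split}
&\E\left[2^{-\chi};\ \text{every block has at most $\rho$ legs}\right]\\
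&\qquad+\PP(\text{some block has more than $\rho$ legs})=O(\rho^{-p/5}).
\end{split}
\end{equation}
Indeed, the two terms are $O(\rho^{2\delta-p_h})$ and $O(\rho^{4-(1-2\eta)p})$.

\begin{prop}\label{propupper}
We have $s_ny^{2n}\le n^{-(k^2-1)/2+o(1)}$.
\end{prop}
\begin{proof}
Cut a diagram of length $2n$ at its first highest gap, the \emph{summit}. The left side is rising and the right side is falling. Put $N=\lfloor n^{1-2\delta}\rfloor$. By Corollary \ref{cortail} and \eqref{eqall}, after discarding negligible weight we may assume that the height is at least $n^{1-\delta}$ and that no block on either side has more than $n^{3/4}$ legs. By Bernstein's inequality we may then assume that each side has at least $3N$ blocks.

The \emph{top end} consists of the $N$ blocks on each side nearest the summit, numbered away from it. The \emph{bottom end} consists of the first $N$ and last $N$ blocks, numbered from the outside. The rest is the \emph{middle}. At either end, a meeting of the two sequences of leg counts, with $x=0$, gives a closed region inside that end. We bound the sum \eqref{eqprinciple} by a product of three factors.

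\textbf{The middle.} Given the ends, the middle has prescribed length and content, and its left side has at least $N$ blocks. Its weight is at most the expected number of pairs of prefixes, of two independent $\nu$-sequences, having these properties. Except with negligible probability, at least $N/2$ of the first $N$ left blocks are single legs, and neither sequence has $\log^2n$ consecutive legless blocks among its first $2n$.

Condition on everything except the colors of those single legs. Two pairs of prefixes with the same total length and the same difference of leg totals differ only by legless blocks. So only $O(\log^2n)$ pairs are eligible. Each has the prescribed content with conditional probability $O(N^{-(k-1)/2})$, the size of the largest multinomial probability. Thus the middle contributes $O(N^{-(k-1)/2}\log^2n)$.

\textbf{The ends.} We show that each end contributes $O(N^{-p/2+\delta})$. Since $\delta$ is arbitrary, this will prove the proposition.

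Call a block numbered $i$ \emph{large} if it has more than $\sqrt i$ legs. Let $r$ be the greatest number of legs in a large block, with $r=1$ if there is none. The \emph{head} of the end consists of its blocks numbered at most $2r^2$, and the \emph{tail} is the rest. Blocks in the head have at most $2r$ legs, and no block in the tail is large. If the head has content $x$, then by Proposition \ref{propkill} the tail contributes
\[
O\bigl((r+|x|)^p\,N^{-p/2+\delta}\bigr).
\]
This bound is trivially valid when $2r^2>N/2$. It remains to show that the heads with a given $r$, counted with the factor $(r+|x|)^p$, contribute $O(r^{-2})$. As $|x|\le8r^3$, we may assume that $r$ is large.

Let $\beta$ be the first large block with $r$ legs, and let $i<r^2$ be its number. By symmetry, suppose it is on the left. Call the head \emph{bad} if $\beta$ is atypical or $|x|>r^{1+\eta}$. By Corollary \ref{cortail} and Bernstein's inequality, bad heads contribute an amount negligible in $r$, without using any exchanges inside them.

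To apply \eqref{eqprinciple}, choose for each diagram a dissection whose set of bad heads is maximal, and retain the dissections with that same set. An exchange at a meeting in a tail permutes the colors of a whole head, so it preserves badness. An exchange inside a head that is not bad cannot make it bad, by maximality. So the retained dissections are preserved by our exchanges. For heads that are not bad, $(r+|x|)^p=O(r^{(1+\eta)p})$, and there are three cases.

\textbf{Case 1: $i>\sqrt r$.} Apply \eqref{eqcrude} with $\rho=r^{1/8}$ to the blocks numbered at most $\sqrt r$, and Corollary \ref{cortail} to $\beta$. The contribution is
\[
O\bigl(r^2\cdot r^{-p/40}\cdot r^{-(1-2\eta)p}\cdot r^{(1+\eta)p}\bigr)=O(r^{-2}).
\]

\textbf{Case 2: $i\le\sqrt r$, at the top end.} Since the summit is highest, the height of $\beta$ is at most the number of legs in the left blocks $1,\ldots,i$. This is at most $2r^{3/2}$. But $\beta$ is typical, so its height is at least $r^{1.9}$. This case does not occur.

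\textbf{Case 3: $i\le\sqrt r$, at the bottom end.} Here we make further cuts in $\beta$, whose length $m$ is at least $r^{2-4\delta}$. Along $\beta$, the number of openers minus closers starts at $0$, reaches a maximum $t\ge m^{1-\delta}$, and ends at $r\le m^{1/2+\delta}$. Let $G$ be the interval around the first maximum that is bounded by the nearest gaps where this number equals $\lfloor t/2\rfloor$. Since $\beta$ is typical, every stack holds at least $r$ items throughout $G$, and $G$ has height at least $t/(3k)$. In particular $G$ has a block of length at least $m^{1-\delta}/(3k)$.

Factor the part of $\beta$ after $G$ as $FMU$. Let $P$ be everything before $G$, and let $P'$ be $U$ followed by the remaining left blocks of the head. The left side of the head is now dissected as $P\,G\,F\,M\,P'$, at gaps that do not depend on the coloring. Both $P$ and $P'$ are rising. Moreover $P$ has at least $r$ legs, and $P'$ has at least $r$ blocks because $r\le n^{3/4}$. Sum over $m$, over $G$, $F$ and $M$, and over the numbers of blocks in $P$ and $P'$. By \eqref{eqall} and Corollary \ref{cortail}, even with a spare factor $m^4$ this gives
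\[
\sum_{m\ge r^{2-4\delta}}O\bigl(m^{13-(1-\delta)(1-\eta)p/2}\bigr)=O\bigl(r^{-(1-2\eta)p}\bigr).
\]
The blocks of $P$, of $P'$ and of the right side remain to be summed, with independent laws $\nu$. Put $\rho=r^{1/4}$, and let $w$ be the content of $PGFM$. In each of the following situations we gain a further factor.
\begin{itemize}
\item Suppose $M$ is longer than $\rho$. Then it has more than $\sqrt\rho$ blocks or a block longer than $\sqrt\rho$. By Lemma \ref{lemmixed}, \eqref{eqall} and Corollary \ref{cortail}, such $M$ have weight $O(m^4r^{-p/17})$.
\item Suppose $M$ has length at most $\rho$, and $w_c\ge2\rho$ for $\lceil k/2\rceil$ colors $c$. These stacks hold at least $\rho$ items from the start of $G$ to the summit. Hence a meeting in these colors between $P$ and the right side gives a closed region, provided it uses at most $\rho$ legs of $P$. Apply \eqref{eqcrude} with $\rho^{1/5}$ in place of $\rho$. As $P$ has at least $r$ legs, it either has enough blocks for this or falls under the second term of \eqref{eqcrude}. We gain $O(r^{-p/100})$.
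\item Suppose $w_c<2\rho$ for $\lceil k/2\rceil$ colors $c$. Apply \eqref{eqcrude} in these colors to $P'$ and the right side, starting from $w$. Every meeting gives a closed region, and we gain $O(r^{-p/20})$.
\end{itemize}
There are $O(1)$ choices for the set of colors. So Case 3 contributes $O(r^{(3\eta-1/100)p})=O(r^{-2})$, as required.
\end{proof}

For the lower bound, we keep the walk well inside a Weyl chamber. The colors of the long arcs are then essentially forced.

\begin{prop}\label{proplower}
We have $s_ny^{2n}\ge n^{-(k^2-1)/2-o(1)}$.
\end{prop}
\begin{proof}
Form a \emph{double block} as follows. Draw a block from $\nu$ and place it on the left. While the two sides have different numbers of legs, draw a block for the side with fewer. By Lemma \ref{lemgap} and Wald's identity, this stops, and the total length has finite variance. The probability of each outcome equals its weight.

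Take independent double blocks. Let $L(t)$ and $R(t)$ be the contents of the two sides after $t$ of them, and let $a>0$ be the common mean increment of their coordinates. Then $D=L-R$ is a centered walk with nondegenerate isotropic covariance in the sum-zero hyperplane. Fix a closed ball $\mathcal K$ in the open chamber $D_1>\cdots>D_k$ of this hyperplane. Call the stage from time $\ell$ to time $\Lambda\ell$ \emph{successful} if the following hold.
\begin{enumerate}
\item Throughout the stage, $D_c-D_{c+1}\ge\kappa\sqrt\ell$ for all $c<k$, and $|D|\le\sqrt\ell/\kappa$. Also $D(\Lambda\ell)\in\sqrt{\Lambda\ell}\,\mathcal K$.
\item Over any set of at most $\ell^{2/3}$ consecutive double blocks, the total length and the increments of all coordinates of $L$ and $R$ are within $\kappa'\sqrt\ell$ of their means.
\item If a double block of this stage is the first to bring the total length above $n-1$, then its length is at most $b$.
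\end{enumerate}
Brownian motion started in $\mathcal K$ at time $1$ stays in the chamber until time $\Lambda$, and ends in the interior of $\sqrt\Lambda\,\mathcal K$, with probability at least $3c\Lambda^{-p/2}$. Here $c>0$ does not depend on the large integer $\Lambda$; this is a standard consequence of the Karlin--McGregor formula \cite{km,grabiner}. Choose in turn $\Lambda$ large, $\kappa$ small, $\kappa'$ small, $b$ large and $\ell_0$ large. By Donsker's theorem, a stage with $\ell\ge\ell_0$ that starts in $\sqrt\ell\,\mathcal K$ satisfies conditions 1 and 2 with probability at least $2c\Lambda^{-p/2}$. Condition 3 fails with probability at most $\E[\text{length};\,\text{length}>b]\le c\Lambda^{-p/2}$.

With positive probability, the first $\ell_0$ double blocks are pairs of single legs and bring $D$ into $\sqrt{\ell_0}\,\mathcal K$. With probability at least $n^{-p/2-\delta}$, for large $n$, this happens and all stages through time $n$ are successful. On this event, keep the longest initial sequence of double blocks with total length at most $n-1$, and call it a \emph{half}. The halves have weight at least $n^{-p/2-\delta}$. Each has $\Theta(n)$ double blocks and even length at least $n-1-b$. The final value of $D$ has $O(n^{(k-1)/2})$ possibilities. By the Cauchy--Schwarz inequality, the ordered pairs of halves with the same final value have weight at least a constant times $n^{-p-(k-1)/2-2\delta}$.

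Given such a pair, append to the first half the double blocks of the second, in reverse order and with their sides interchanged. The two sides now have equal content. Form a diagram of length exactly $2n$ from the left side, then between $1$ and $b+1$ pins, then the mirror image of the right side. It suffices to show that each diagram arises from $O(1)$ pairs.

By condition 2, the $t$ double blocks nearest the inserted pins have at least $c't$ legs, while the next double block has length $O(\sqrt t)$. So the pins lie within $O(1)$ points of the summit, and there are $O(1)$ choices for their position and number.

Call the arcs over these pins \emph{long}. Number the double blocks, and the long arcs of each color, from the outside, and define $L$, $R$ and $D$ for the combined sequence. On the second half, $D$ retraces the walk of that half backwards. Let $S_c(t)$ be the set of long arcs of color $c$ numbered from $\lfloor u_c(t)\rfloor$ to $\lfloor u_c(t+1)\rfloor$ inclusive, where $u=(L+R)/2$. Suppose $t$ is not within $O(1)$ of either extreme, and lies in a stage with parameter $\ell$. By condition 2, an arc of $S_c(t)$ opens and closes in the double blocks numbered
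\[
t-\frac{D_c(t)}{2a}+O(\kappa'\sqrt\ell)\qquad\text{and}\qquad t+\frac{D_c(t)}{2a}+O(\kappa'\sqrt\ell)
\]
respectively, with constants independent of $\kappa'$. By condition 1, every arc of $S_c(t)$ crosses every arc of $S_{c'}(t)$ when $c\ne c'$.

In any coloring of the diagram, the $k$ sets $S_c(t)$ are therefore monochromatic and have distinct colors. Since $S_c(t)$ meets $S_c(t+1)$, the diagram determines the colors of all but $O(1)$ long arcs, up to a permutation of the colors. This leaves $O(1)$ choices for the two sides. Given the sides, the first half is determined by its length, which has $O(1)$ values, and the second half is then determined.
\end{proof}

Propositions \ref{propupper} and \ref{proplower} show that $\mu_k=y^{-2}$. Together with Theorem \ref{thmrenewal}, they prove Theorem \ref{thmmain}.

\begin{cor}
Let $k\ge k_0$. For every $\delta>0$, all but a negligible proportion of the producible permutations of length $n$ require the stacks to hold at least $n^{1-\delta}$ items at some moment. If $k$ is odd, then $\sum_ns_nt^n$ is not algebraic.
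\end{cor}
\begin{proof}
Moving a pop before a push never increases the storage used, so the least storage is the height of the diagram. The first statement follows from Corollary \ref{cortail} and Proposition \ref{proplower}. For odd $k$, the exponent $-(k^2-1)/2$ is a negative integer. The leading exponent in the coefficient asymptotics of an algebraic series is never a negative integer \cite[Theorem D]{flajolet}.
\end{proof}

\section{Conjectures and Open Questions}\label{secconj}

We return briefly to two stacks. Albert and Bousquet-M\'elou conjectured that the polynomial counting quarter-plane loops of a given length by their NW and ES corners lies in $\mathbb{N}_0[x+1]$ \cite[Conjecture 10]{albert}. Their stronger Conjecture (P2) says that this remains true when the vertical projection is fixed. Kuszmaul \cite[Conjecture 4.2]{kuszmaul} proposed an equivalence between corner count and signed corner count which, by his results, implies (P2). We do not decide Conjecture 10, but both of the stronger conjectures are false.

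\begin{prop}
Let $G(x)$ count, by NW and ES corners, the quarter-plane loops with vertical projection $\mathrm{N}^j\mathrm{S}^j$ and four horizontal steps. When $G$ is expanded in powers of $x+1$, the coefficient of $x+1$ is $-j^4/6+O(j^3)$.
\end{prop}
\begin{proof}
In all but $O(j^3)$ of the loops, each horizontal step lies between two N steps or between two S steps. For each horizontal projection, $\binom4tj^4/24+O(j^3)$ loops have their first $t$ horizontal steps among the N steps and the others among the S steps. Their corners come from the W steps in the first group and the E steps in the second. For $t=0,\ldots,4$, the numbers of corners are $2,1,0,1,2$ for the projection EEWW, and $2,1,2,1,2$ for EWEW. Hence, coefficientwise,
\[
24j^{-4}G(x)=10x^2+16x+6+O(1/j)=10(x+1)^2-4(x+1)+O(1/j).\qedhere
\]
\end{proof}

Theorem \ref{thmmain} leaves a factor $n^{o(1)}$ undetermined. We expect it to converge.

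\begin{conj}
For every sufficiently large $k$ there is a $C_k>0$ such that $s_n^{(k)}\sim C_k\,\mu_k^n\,n^{-(k^2-1)/2}$.
\end{conj}

Two further questions seem natural.
\begin{enumerate}
\item What is the least $k_0$ for which Theorem \ref{thmmain} holds? Our proof needs a very large value, which we have not computed. The exponent $(k^2-1)/2$ is wrong for $k=1$ and, according to \cite{epg}, for $k=2$.
\item For $k\ge k_0$, can $s_n^{(k)}$ be computed in polynomial time, as it can for $k\le2$?
\end{enumerate}

\end{document}
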